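# Bending invariance of the mean curvature integral is one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $x_t$ be a smooth family of isometric immersions of a closed surface into Euclidean three-space. Almgren and Rivin proved that the integral of the mean curvature does not depend on $t$. We prove this by applying the divergence theorem on the surface at one time to the unit normal field at another. No curvature is differentiated, in space or in time. The same argument covers all dimensions, periodic hypersurfaces, and hypersurfaces of spherical and hyperbolic space, where it gives
$$\frac{d}{dt}\int_M h_t=-km\,\frac{d}{dt}\operatorname{Vol}(X_t).$$
Here $h_t$ is the sum of the $m$ principal curvatures, $k$ is the ambient curvature, and $X_t$ is the enclosed region.

## 1 Introduction

The argument can be told in a few lines. Take a closed surface $M$ in $\mathbb R^3$ with principal curvatures $\kappa_1,\kappa_2$, and bend it for a short time $t$. At each point the normal turns through an angle $\alpha$, and the two original principal directions, carried along by the bending, turn through angles $\alpha_1,\alpha_2$. Let $h_t$ be the sum of the new principal curvatures. The divergence theorem on the *new* surface, applied to the *old* normal field, reads
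$$\int_M h_t\cos\alpha=\int_M\big(\kappa_1\cos\alpha_1+\kappa_2\cos\alpha_2\big).$$
Each cosine is $1+O(t^2)$, so $\int h_t=\int h_0+O(t^2)$. Any time may serve as the starting time, so $\int h_t$ is constant. This is the main result of Almgren and Rivin [4, Theorem 4.2(3)]. Sections 2 and 3 give the details, including the extensions announced in the abstract of [4].

The proof in [4] passes to the limit in Schläfli's formula for inscribed polyhedra; the invariance theorem for polyhedra is due to Alexander [1]. Later proofs compute the variation of the curvature. Rivin and Schlenker [7] treat tangential and normal velocities separately, using the Codazzi equation for the former and the variation of the second fundamental form for the latter. Souam [8] extends their formula to piecewise smooth hypersurfaces. Alexandrov [2, 3] reduces the variation to a line integral by coordinate calculations.

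The shortest argument I know is to integrate the identity $\partial_t h=-\operatorname{div}(n\cdot d\,\partial_t x)$, which is derived for example in [5, Appendix A]. One finds the variation of the second fundamental form, takes its trace, extracts a divergence, and cancels the remaining term using the linearized isometry equations. The divergence theorem then finishes the proof. The present argument keeps only that last step. Applied at two different times, it makes both the variation formula and the linearized equations unnecessary. For the same reason it works without differentiability in time (3.2).

Two debts should be recorded. The idea of placing two isometric surfaces in one integral formula is due to Herglotz [6]. His formula, for surfaces in $\mathbb R^3$, expresses the difference of the mean curvature integrals quadratically in the difference of the second fundamental forms, and rests on the Gauss and Codazzi equations. Ours is quadratic in differences of first derivatives and uses neither equation. The idea of viewing $\int h$ as the first variation of area along the unit normal is taken from [4]. The step added here is to hold that normal field fixed while the surface moves.

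## 2 Terminology and standard facts

### 2.1 A single hypersurface

**2.1.1** The ambient space $Q$ has dimension $m+1$ and curvature $k\in\{0,1,-1\}$. It lies in a vector space $E$ with scalar product $a\cdot b$:

- for $k=0$, $Q=E=\mathbb R^{m+1}$;
- for $k=1$, $Q$ is the sphere $\{a\cdot a=1\}$ in $E=\mathbb R^{m+2}$;
- for $k=-1$, $Q$ is one sheet of $\{a\cdot a=-1\}$ in Minkowski space $E=\mathbb R^{m+1,1}$.

We call $a$ a *unit vector* if $a\cdot a=1$. In all three cases, unit vectors $a,b$ satisfy
$$a\cdot b=1-\tfrac12\,(a-b)\cdot(a-b).\tag{A}$$

**2.1.2** Let $M$ be a compact Riemannian $m$-manifold without boundary. Integrals over $M$ are taken with respect to its Riemannian measure. Let $x\colon M\to Q$ be an isometric immersion with a unit normal field $n\colon M\to E$ tangent to $Q$. At each point there is an orthonormal basis $e_1,\dots,e_m$ of principal directions, and we write
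$$dn(e_i)=\kappa_i\,dx(e_i),\qquad h=\kappa_1+\dots+\kappa_m .$$
For surfaces in $\mathbb R^3$, the function $H$ of [4, 2.1.2] is $-h/2$.

**2.1.3 Fact (the divergence theorem).** *For every $C^1$ map $Y\colon M\to E$,*
$$\int_M Y\cdot(h\,n+km\,x)=\int_M\sum_i dY(e_i)\cdot dx(e_i).$$
*The sum is a trace, so at each point it may be computed in any orthonormal basis.*

This is classical, and we recall the reason. Let $c$ be the image under $x$ of the geodesic leaving a point in the principal direction $e_i$. Then $c''$ is orthogonal to the hypersurface. Differentiating $c'\cdot n=0$ gives $c''(0)\cdot n=-\kappa_i$. If $k\ne0$, differentiating $c'\cdot c=0$ gives $c''(0)\cdot x=-1$. Hence $c''(0)=-\kappa_i n-kx$, and summing over $i$ yields
$$\Delta x=-h\,n-km\,x .$$
The one-form $Y\cdot dx$ has divergence $\sum_i dY(e_i)\cdot dx(e_i)+Y\cdot\Delta x$, and a divergence integrates to zero on $M$.

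### 2.2 A family of hypersurfaces

**2.2.1** A *bending* is a family of isometric immersions $x_t\colon M\to Q$ with unit normals $n_t$, both smooth jointly in the point and in $t$, where $t$ ranges over an interval. The metric and measure on $M$ do not depend on $t$. We put
$$I(t)=\int_M h_t .$$

**2.2.2** If the $x_t$ are embeddings bounding compact regions $X_t$, with $n_t$ pointing outward, then the rate of change of volume is the flux of the velocity:
$$\frac d{dt}\operatorname{Vol}(X_t)=\int_M\partial_t x_t\cdot n_t .$$

**2.2.3** For $k=0$ we also allow *periodic* bendings. Here $x_t$ is defined on a regular covering of $M$, and each deck transformation preserves $n_t$ and changes $x_t$ by a translation, which may depend on $t$. Then $dx_t$, $n_t$ and $h_t$ are defined on $M$ itself, and $I(t)$ is the integral over one period cell. Fact 2.1.3 still holds, because $Y\cdot dx_t$ is still a one-form on $M$.

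## 3 Invariance of the mean curvature integral

**3.1 Main Theorem.** *Every bending satisfies*
$$I'(t)=-km\int_M\partial_t x_t\cdot n_t .$$
*In particular:*

1. *For a closed or periodic hypersurface of Euclidean space, $I(t)$ is constant.*
2. *For a hypersurface of spherical or hyperbolic space bounding regions $X_t$ as in 2.2.2, $I(t)+km\operatorname{Vol}(X_t)$ is constant.*

**Proof.** Fix a time $s$, and let $e_i$ and $\kappa_i$ be the principal directions and curvatures of $x_s$. Fact 2.1.3 for the immersion $x_t$ and the map $Y=n_s$ says
$$\int_M h_t\,(n_s\cdot n_t)+km\int_M n_s\cdot x_t=\int_M\sum_i\kappa_i\,\big(dx_s(e_i)\cdot dx_t(e_i)\big).\tag{B}$$
Since both immersions are isometric, each parenthesis is a product of two unit vectors. These vectors differ by $O(|t-s|)$, uniformly on the compact manifold $M$. By (A), each parenthesis is $1+O(|t-s|^2)$, and therefore
$$I(t)+km\int_M n_s\cdot x_t=I(s)+O(|t-s|^2).$$
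Differentiating at $t=s$ gives the formula. Assertion (1) is the case $k=0$, and (2) follows from 2.2.2. $\square$

**3.2 Remark.** For $k=0$, equations (A) and (B) give the exact identity
$$I(t)-I(s)=\frac12\int_M\Big(h_t\,|n_t-n_s|^2-\sum_i\kappa_i\,|dx_t(e_i)-dx_s(e_i)|^2\Big),$$
valid for any two $C^2$ isometric immersions. Suppose only that the $x_t$ are $C^2$ with uniformly bounded principal curvatures, and that $t\mapsto(dx_t,n_t)$ is Hölder continuous in $L^2$ with exponent $\beta>1/2$. Then $|I(t)-I(s)|\le C|t-s|^{2\beta}$, so $I$ is again constant.

## 4 The polyhedral approximations

Theorem 4.2 of [4] also lists two assertions about inscribed polyhedra, which serve there as steps toward the main result. The proof above does not need them. For completeness we show that they follow from it.

**4.1** Let $M\subset\mathbb R^3$ be a closed surface and $x_t$ a bending through embeddings, with $x_0$ the inclusion. As in [4] we work locally in time, so $t$ ranges over a compact interval containing $0$. Let $\rho$ be the nearest point retraction onto $M$. Let $g_t$ be the gradient of the signed distance to $x_t(M)$; it extends $n_t$ and is smooth in space and time near the moving surface.

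Let $N_j$ be triangulated polyhedra with vertices on $M$, mapped bijectively onto $M$ by $\rho$. Their edge lengths are at most $L_j\to0$, and the angles of their triangles are bounded below by a fixed positive constant. Moving the vertices by $x_t$ gives polyhedra $N_{j,t}$. The first variation of their area along $g_t$ is
$$I_j(t)=\int_{N_{j,t}}\operatorname{div}_{N_{j,t}}g_t .$$
In the notation of [4], $I_j(t)=\delta V[\mathcal T(j,t)](g[t])$ and $I(t)=\delta V_t(g[t])$.

**4.2 Corollary.** *For large $j$ the function $I_j$ is differentiable. Moreover $I_j\to I$ and $I_j'\to0$, uniformly in $t$.*

**Proof.** For $y$ near $x_t(M)$ and an injective linear map $A\colon\mathbb R^2\to\mathbb R^3$, put
$$\Phi(t,y,A)=\sqrt{\det A^{\mathsf T}A}\;\operatorname{tr}\big(P_A\,Dg_t(y)\big),$$
where $P_A$ is the orthogonal projection onto the image of $A$. This function is smooth. On each triangle $T$ of $N_j$, with Euclidean coordinates, let $f_t=x_t\circ\rho$, and let $\ell_t$ be the affine map agreeing with $f_t$ at the vertices. By change of variables,
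$$I_j(t)=\sum_T\int_T\Phi(t,\ell_t,d\ell_t),\qquad I(t)=\sum_T\int_T\Phi(t,f_t,df_t).$$

The maps $f_t$ and $\partial_tf_t$ have uniformly bounded second derivatives on the triangles, and $\partial_t\ell_t$ is the affine interpolant of $\partial_tf_t$. By Taylor's theorem and the angle bound, both $\ell_t-f_t$ and $\partial_t(\ell_t-f_t)$ are $O(L_j)$ in $C^1(T)$, uniformly in $T$ and $t$.

Since $\ell_0$ is the inclusion, $df_0$ is within $O(L_j)$ of a linear isometry onto its image. The same then holds for $df_t=dx_t\circ df_0$ and for $d\ell_t$. So for large $j$ the areas of the $N_j$ are bounded, and all arguments of $\Phi$ stay in a fixed compact subset of its domain. The two integrands are therefore differentiable in $t$, and their difference tends uniformly to zero together with its $t$-derivative. Thus $I_j\to I$ and $I_j'\to I'$ uniformly, and $I'=0$ by 3.1. $\square$

## References

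[1] R. Alexander, *Lipschitzian mappings and total mean curvature of polyhedral surfaces. I*, Trans. Amer. Math. Soc. 288 (1985) 661–678.

[2] V. Alexandrov, *On the total mean curvature of a nonrigid surface*, Siberian Math. J. 50 (2009) 757–759; arXiv:0812.0053.

[3] V. Alexandrov, *New manifestations of the Darboux's rotation and translation fields of a surface*, arXiv:0910.5164.

[4] F. J. Almgren Jr, I. Rivin, *The mean curvature integral is invariant under bending*, Geom. Topol. Monogr. 1 (1998) 1–21; arXiv:math/9810183.

[5] J. Guven, M. M. Müller, P. Vázquez-Montejo, *Conical instabilities on paper*, arXiv:1107.5008.

[6] G. Herglotz, *Über die Starrheit der Eiflächen*, Abh. Math. Sem. Hansischen Univ. 15 (1943) 127–129.

[7] I. Rivin, J.-M. Schlenker, *On the Schläfli differential formula*, arXiv:math/0001176.

[8] R. Souam, *The Schläfli formula for polyhedra and piecewise smooth hypersurfaces*, Differential Geom. Appl. 20 (2004) 31–45.
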